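# Universal large deviations for Kac polynomials from volumes of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Butez–Zeitouni theorem on large deviations for the zeros of Kac polynomials with complex, real or positive coefficients. An event concerning the zeros is a cone in coefficient space. Two elementary inequalities compare its probability with its volume, and this proves universality. We then compute the volume using a Vandermonde determinant and a translation. The proof therefore needs neither the joint density of the zeros nor the previously known Gaussian and exponential cases. It works under an optimal tail assumption.

## 1. Introduction

Let $E$ be $\mathbb C$, $\mathbb R$ or $\mathbb R^+=(0,\infty)$. Put $\beta=2$ if $E=\mathbb C$, and $\beta=1$ otherwise. For a polynomial $P$ of degree $n$ with zeros $z_1,\dots,z_n$, let $\mu_P=\frac1n\sum_i\delta_{z_i}$. The space $\mathcal M_1(\mathbb C)$ of probability measures carries the weak topology. Write
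$$\langle z\rangle=\sqrt{1+|z|^2},\qquad [z,w]=\frac{|z-w|}{\langle z\rangle\langle w\rangle}\le 1,$$
$$u_\mu(z)=\int\log\frac{|z-w|}{\langle w\rangle}\,d\mu(w),\qquad M(\mu)=\max_{|z|=1}u_\mu(z),\qquad \Sigma(\mu)=\iint\log[z,w]\,d\mu(z)\,d\mu(w).$$

Let $\mathcal S_E$ be the closure of the set of all $\mu_P$, where $P$ has coefficients in $E$. Thus $\mathcal S_{\mathbb C}$ contains every probability measure, and $\mathcal S_{\mathbb R}$ consists of those invariant under conjugation. Define
$$I_E(\mu)=\begin{cases}\beta\big(M(\mu)-\tfrac12\Sigma(\mu)\big)&\text{if }\mu\in\mathcal S_E,\\ +\infty&\text{otherwise.}\end{cases}$$
These are the three rate functions of [BZ].

**Theorem.** *Let $a_0,a_1,\dots$ be i.i.d. with density $g$ with respect to Lebesgue measure on $E$. Assume:*

**(A)** *$g$ is bounded, and $t^{-2}\log\mathbb P(|a_0|>e^t)\to-\infty$ as $t\to\infty$.*

**(B)** *There is $\delta>0$ such that $C_\lambda:=\int_{E\cap\{|x|\le\delta\}}g^{-\lambda}<\infty$ for every $\lambda>0$.*

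*Then the empirical measures $\mu_n$ of the zeros of $\sum_{j=0}^n a_jz^j$ satisfy the large deviation principle (LDP) in $\mathcal M_1(\mathbb C)$ with speed $n^2$ and good rate function $I_E$.*

### Previous results

Butez and Zeitouni [BZ] proved this under (B) and the bound $g(z)\le C\exp(-c|z|^\rho)$ with $c,\rho>0$, which implies (A). Theirs is the only proof I know of. It compares the joint law of the zeros with that of a reference model. For real or positive coefficients, this law is a mixture indexed by the number of real zeros. The proof then invokes three earlier LDPs:

- for standard complex Gaussian coefficients, with rate $I_{\mathbb C}$, by Zeitouni and Zelditch [ZZ];
- for standard real Gaussian coefficients, with rate $I_{\mathbb R}$, by Butez [Bu];
- for standard exponential coefficients, with rate $I_{\mathbb R^+}$, by Ghosh and Zeitouni [GZ].

Each is the subject of a long paper. The third also uses the Bergweiler–Eremenko description of $\mathcal S_{\mathbb R^+}$ and its proof [BE], which rest on a theorem of De Angelis.

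### What is new

1. **Universality reduces to two inequalities.** If one grants the three reference LDPs, as [BZ] does, then Section 2 alone proves the Theorem. It treats the three cases at once and never changes variables to the zeros.
2. **The reference LDPs are not needed.** Sections 3–5 replace all three by one volume computation. They use only elementary probability and textbook facts about subharmonic functions [R]. In particular, no description of $\mathcal S_{\mathbb R^+}$ is required.
3. **The tail assumption is weaker, and it is necessary.** Necessity is shown in Section 6, which is not part of the proof.

Several ingredients have precedents. Homogeneity and comparison with uniform coefficients appear in [BZ]. Working on the sphere and using the continuity of $M$ follow [ZZ, Bu]. The link between volumes of balls of polynomials, determinants and energy is the theme of Berman and Boucksom [BB]. Controlling zeros by a dominant summand is familiar from hole probabilities [ST]. High powers, and small shifts at $0$ and $\infty$, are used in [BE].

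## 2. Universality

Put $N=n+1$. Identify a polynomial of degree at most $n$ with its vector of $N$ coefficients, and ignore the null set where the top coefficient vanishes. Write $\operatorname{vol}$ for Lebesgue measure on $\mathbb C^N$ or $\mathbb R^N$, as appropriate. The norm $\|P\|=\max_{|z|\le1}|P(z)|$ satisfies
$$\max_j|a_j|\le\|P\|\le N\max_j|a_j|.$$
For a Borel set $A$ of measures, define
$$v_n(A)=\operatorname{vol}\{P\in E^N:\ \mu_P\in A,\ \|P\|\le1\}.$$
Multiplying $P$ by $s>0$ does not change its zeros, so
$$\operatorname{vol}\{P\in E^N:\ \mu_P\in A,\ \|P\|\le s\}=s^{\beta N}v_n(A).\tag{1}$$

**Lemma 1.** *Under (A) and (B), the sequences $n^{-2}\log\mathbb P(\mu_n\in A)$ and $n^{-2}\log v_n(A)$ have the same limit superior and the same limit inferior.*

*Proof.* Let $G=\prod_{j=0}^n g(a_j)$ be the density of the coefficient vector, and let $\varepsilon,\lambda>0$. Either some coefficient exceeds $e^{\varepsilon n}$ in modulus, or $\|P\|\le Ne^{\varepsilon n}$. Hence, by (1),
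$$\mathbb P(\mu_n\in A)\le N\,\mathbb P(|a_0|>e^{\varepsilon n})+\|g\|_\infty^N\,(Ne^{\varepsilon n})^{\beta N}\,v_n(A).$$
Conversely, Hölder's inequality on $S=\{P\in E^N:\mu_P\in A,\ \|P\|\le\delta\}$ gives
$$\delta^{\beta N}v_n(A)=\operatorname{vol}S\le\Big(\int_SG\Big)^{\frac\lambda{1+\lambda}}\Big(\int_SG^{-\lambda}\Big)^{\frac1{1+\lambda}}\le\mathbb P(\mu_n\in A)^{\frac\lambda{1+\lambda}}\,C_\lambda^{\frac N{1+\lambda}}.$$
By (A), the term $N\,\mathbb P(|a_0|>e^{\varepsilon n})$ decays faster than $e^{-Kn^2}$ for every $K$. Apply $n^{-2}\log$ to both inequalities and let $n\to\infty$. Then let $\varepsilon\to0$ and $\lambda\to\infty$. ∎

The quantity $v_n$ does not depend on $g$, and the Gaussian and exponential densities satisfy (A) and (B). So **Lemma 1 already proves the Theorem from the inputs used in [BZ]**. We now remove those inputs.

## 3. Preliminaries for the volume computation

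The function $[z,w]$ extends to the Riemann sphere $\widehat{\mathbb C}$ as the rotation-invariant chordal metric. We work in the compact metrizable space $X=\mathcal M_1(\widehat{\mathbb C})$, which contains $\mathcal M_1(\mathbb C)$ as a topological subspace.

All definitions extend to $X$. The integrand defining $u_\mu$ is $0$ at $w=\infty$, and the closure $\mathcal S_E$ is now taken in $X$. The function $u_\mu$ is subharmonic on $\mathbb C$, with $\Delta u_\mu=2\pi\mu|_{\mathbb C}$. Replacing $[z,w]$ by $[z,w]+\eta$ and letting $\eta\downarrow0$ shows that $\Sigma$ and $(\mu,z)\mapsto u_\mu(z)$ are decreasing limits of continuous functions. Hence they are upper semicontinuous.

### Zeros are determined by norms

For a closed disc $D\subset\mathbb C$ of positive radius, put
$$M_D(\mu)=\max_Du_\mu,\qquad \|P\|_D=\max_D|P|.$$
By the maximum principle, $M=M_{\mathbb D}$, where $\mathbb D$ is the closed unit disc. For a fixed centre, $M_D(\mu)$ is convex in the logarithm of the radius (the three circles theorem), so it is continuous in the radius. If $P$ has degree $n$, then $\frac1n\log|P|$ equals $u_{\mu_P}$ plus a constant. Therefore
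$$\frac1n\log\frac{|P(z)|}{\|P\|}=u_{\mu_P}(z)-M(\mu_P),\qquad \frac1n\log\frac{\|P\|_D}{\|P\|}=M_D(\mu_P)-M(\mu_P).\tag{2}$$

**Lemma 2.** *Each $M_D$ is continuous on $X$, and the functions $M_D-M$ generate the topology of $X$.*

*Proof.* Since $D$ is compact, $M_D$ is upper semicontinuous. The mean of $u_\mu$ over a circle $|z-c|=r$ is
$$\int\log\frac{\max(|w-c|,r)}{\langle w\rangle}\,d\mu(w),$$
which is continuous in $\mu$. By the submean inequality, the supremum of these means over circles in the interior of $D$ is the supremum of $u_\mu$ on that interior. By continuity in the radius, this is $M_D(\mu)$. So $M_D$ is also lower semicontinuous.

Shrinking $D$ to its centre shows that the numbers $M_D(\mu)-M(\mu)$ determine $u_\mu-M(\mu)$. Taking the Laplacian, they determine $\mu$. A family of continuous functions separating the points of a compact space generates its topology. ∎

### Interpolation nodes

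For $x_0,\dots,x_n\in\mathbb C$, consider the linear map
$$\Phi:\mathbb C^N\to\mathbb C^N,\qquad \Phi(P)=\big(P(x_i)/\langle x_i\rangle^n\big)_{i=0}^n.$$
Vandermonde's formula gives $|\det\Phi|=W_n:=\prod_{i<j}[x_i,x_j]$.

**Lemma 3.** *If $\Sigma(\nu)>-\infty$, there are nodes $x_0,\dots,x_n\in\mathbb C$, depending on $n$, such that*
$$\frac1N\sum_i\delta_{x_i}\to\nu\qquad\text{and}\qquad \log W_n\ge\tfrac12n^2\,\Sigma(\nu)-o(n^2).$$

*Proof.* Sample the nodes independently from $\nu$. They lie in $\mathbb C$ almost surely, since $\nu$ has no atoms. The variable $-\log W_n\ge0$ has mean $-\frac12nN\Sigma(\nu)$. By Markov's inequality, it is at most $1+\eta$ times its mean with probability at least $\eta/(1+\eta)$. The empirical measure is within distance $\eta$ of $\nu$ with probability tending to one. So for large $n$ some choice of nodes has both properties. Let $\eta\to0$ slowly. ∎

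### Reduction to local estimates

**Proposition.** *Let $\mu\in X$, and let $O$ range over its open neighbourhoods. Then*
$$\inf_O\ \limsup_{n\to\infty}\ n^{-2}\log v_n(O)\le-I_E(\mu),\tag{U}$$
$$\liminf_{n\to\infty}\ n^{-2}\log v_n(O)\ge-I_E(\mu)\quad\text{for every }O.\tag{L}$$

*The Proposition implies the Theorem.* Estimate (L) is the large deviation lower bound for $v_n$. Since $X$ is compact, (U) and a finite covering give the upper bound for closed sets. Lemma 1 transfers both bounds to the laws of $\mu_n$.

The function $I_E$ is lower semicontinuous on $X$, and it is nonnegative by the lower bound. It is infinite outside $\mathcal M_1(\mathbb C)$, because an atom at $\infty$ forces $\Sigma=-\infty$. Hence its level sets are compact subsets of $\mathcal M_1(\mathbb C)$, and the LDP restricts to that subspace. ∎

## 4. Proof of the upper bound (U)

If $\mu\notin\mathcal S_E$, take $O=X\setminus\mathcal S_E$, for which $v_n(O)=0$. So assume $\mu\in\mathcal S_E$. We bound the volume by bounding the values of $P$ at $N$ nodes. Write
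$$h_\mu(z)=\int\log[z,w]\,d\mu(w),\qquad\text{so that}\qquad h_\mu(z)=u_\mu(z)-\log\langle z\rangle\quad(z\in\mathbb C).$$

First we smooth $\mu$. Fix $t>0$. Let $\sigma_w$ be the image of the uniform probability measure on $\{|x|=t\}$ under a rotation of the sphere taking $0$ to $w$. We have
$$h_{\sigma_0}(z)=\log\frac{\max(|z|,t)}{\langle z\rangle\langle t\rangle}.$$
By rotation invariance, $h_{\sigma_w}(z)$ is finite and jointly continuous on $\widehat{\mathbb C}^2$, and $\log[z,w]\le h_{\sigma_w}(z)+t$.

Put $\nu=\int\sigma_w\,d\mu(w)$. Then $h_\nu$ is continuous and $\Sigma(\nu)=\int h_\nu\,d\nu$ is finite. By the preceding paragraph and Lemma 2, $\mu$ has an open neighbourhood $O$ such that
$$h_{\mu'}\le h_\nu+2t\ \text{ on }\widehat{\mathbb C},\qquad M(\mu')\ge M(\mu)-t\qquad\text{for all }\mu'\in O.$$

Take nodes for $\nu$ from Lemma 3. By (2), every $P$ with $\|P\|\le1$ and $\mu_P\in O$ lies in
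$$K=\big\{P\in\mathbb C^N:\ |\Phi(P)_i|\le e^{n(h_\nu(x_i)-M(\mu)+3t)}\ \text{ for }0\le i\le n\big\}.$$
This is the preimage of a polydisc under $\Phi$. Since $\frac1N\sum_ih_\nu(x_i)\to\Sigma(\nu)$,
$$\operatorname{vol}K=\pi^NW_n^{-2}\prod_ie^{2n(h_\nu(x_i)-M(\mu)+3t)}\le e^{n^2(\Sigma(\nu)-2M(\mu)+6t+o(1))}.$$
If $\beta=1$, use $K'=K\cap\mathbb R^N$ instead. The inclusion $K'+\mathrm iK'\subset2K$ gives $(\operatorname{vol}K')^2\le4^N\operatorname{vol}K$. In every case,
$$\limsup_{n\to\infty}n^{-2}\log v_n(O)\le\beta\big(\tfrac12\Sigma(\nu)-M(\mu)+3t\big).$$
As $t\to0$ we have $\nu\to\mu$. Upper semicontinuity of $\Sigma$ now gives (U), including when $\Sigma(\mu)=-\infty$. ∎

## 5. Proof of the lower bound (L)

We may assume $\mu\in\mathcal S_E$ and $\Sigma(\mu)>-\infty$. We construct a set of polynomials of the right volume, and translate it by one polynomial that dominates all its members. The translation preserves the volume and puts the zeros where we want them.

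By Lemma 2 and (2), there is a finite family $\mathcal D$ of discs, containing $\mathbb D$, with the following property for all small $\varepsilon>0$. If $P$ has degree $n$ and
$$M_D(\mu)+\varepsilon\le\frac1n\log\|P\|_D\le M_D(\mu)+5\varepsilon\qquad(D\in\mathcal D),\tag{3}$$
then $\mu_P\in O$. Fix such an $\varepsilon$.

### Step 1. A set of the right volume

Take nodes for $\mu$ from Lemma 3, and put
$$L_j(z)=\prod_{i\ne j}\frac{z-x_i}{\langle x_i\rangle},\qquad B_n=\Big\{\sum_{j=0}^nt_jL_j:\ t_j\in\mathbb D\Big\}.$$
The matrix with columns $\Phi(L_j)$ is diagonal, and its determinant has modulus $W_n^2$. Thus $|\det(L_0,\dots,L_n)|=W_n$ and $\operatorname{vol}B_n=\pi^NW_n^2$.

Also, $\frac1n\log|L_j|=u_{\mu_{L_j}}$, and $\mu_{L_j}\to\mu$ uniformly in $j$. So when $\beta=2$, Lemma 2 and the triangle inequality give
$$\operatorname{vol}B_n\ge W_n^\beta,\qquad \sup_{Q\in B_n}\|Q\|_D\le e^{n(M_D(\mu)+o(1))}\quad\text{for every fixed disc }D.\tag{4}$$

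If $\beta=1$, let $B_n'\subset\mathbb R^N$ consist of the coefficientwise real parts $\frac12\big(Q(z)+\overline{Q(\bar z)}\big)$ of all $Q\in B_n$. Since $\mathrm iB_n=B_n$, we have $B_n\subset B_n'+\mathrm iB_n'$, so $\operatorname{vol}B_n'\ge W_n$. The norm bound holds for $B_n'$ too, because $\mu$ is invariant under conjugation. In this case rename $B_n'$ as $B_n$. Then (4) holds for every $E$.

### Step 2. The translation

Since $\mu\in\mathcal S_E$, there is a polynomial $p$ with coefficients in $E$, of some degree $m\ge1$, such that
$$\Big|\frac1m\log\|p\|_D-M_D(\mu)\Big|<\varepsilon\qquad(D\in\mathcal D).\tag{5}$$
Indeed, choose $\mu_p$ close to $\mu$, multiply $p$ by a positive constant so that $\frac1m\log|p|=u_{\mu_p}$, and apply Lemma 2.

Keep $p$ fixed. Write $n=km+l$ with $0\le l<m$, and set
$$T_n(z)=e^{3\varepsilon n}\,p(z)^k(1+z)^l.$$
For $D\in\mathcal D$,
$$\frac1n\log\|T_n\|_D\longrightarrow3\varepsilon+\frac1m\log\|p\|_D\ \in\ \big(M_D(\mu)+2\varepsilon,\ M_D(\mu)+4\varepsilon\big).$$
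By (4) and the triangle inequality, every $P\in T_n+B_n$ satisfies (3) when $n$ is large. Suppose that
$$T_n+B_n\subset E^N\quad\text{for all large }n.\tag{6}$$
Then (1), with $s=e^{n(M(\mu)+5\varepsilon)}$, together with (4) and Lemma 3, gives
$$v_n(O)\ge e^{-\beta Nn(M(\mu)+5\varepsilon)}\operatorname{vol}B_n\ge e^{-n^2(I_E(\mu)+5\beta\varepsilon+o(1))}.$$
Letting $\varepsilon\to0$ proves (L).

Condition (6) is automatic for $E=\mathbb C$ and $E=\mathbb R$. It remains to arrange it for $E=\mathbb R^+$.

### Step 3. Positive coefficients

Put $b(r)=M_{r\mathbb D}(\mu)$. We claim that the polynomial $p=\sum_{i=0}^mc_iz^i$ in (5), with all $c_i>0$, can be chosen so that in addition
$$\max_i\,c_ir^i\ge e^{m(b(r)-2\varepsilon)}\qquad\text{for all }r>0.\tag{7}$$

*Proof of the claim.* Take polynomials $q_s$ with positive coefficients and degrees $m_s$ such that $\mu_{q_s}\to\mu$ as $s\to\infty$. Normalize them by $\frac1{m_s}\log|q_s|=u_{\mu_{q_s}}$. Replacing them by powers, assume $m_s\to\infty$. Positivity gives $\|q_s\|_{r\mathbb D}=q_s(r)$, so by Lemma 2,
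$$f_s(r):=\frac1{m_s}\log q_s(r)\longrightarrow b(r).$$
The convergence is locally uniform on $(0,\infty)$, because $0\le rf_s'(r)\le1$.

To obtain uniformity near $0$ and $\infty$, fix $0<\tau<1$ and put
$$\varphi(z)=\frac{z+\tau}{1+\tau z},\qquad p_s(z)=(1+\tau z)^{m_s}q_s(\varphi(z)).$$
This replaces each monomial $z^i$ by $(z+\tau)^i(1+\tau z)^{m_s-i}$. So $p_s$ has degree $m_s$ and positive coefficients, and $p_s(r)\ge q_s(r)$ for $r>0$. Since $\varphi$ maps $(0,\infty)$ into $[\tau,1/\tau]$, the functions
$$\frac1{m_s}\log p_s(r)=\log(1+\tau r)+f_s(\varphi(r))$$
converge uniformly on all of $(0,\infty)$. Their limit is at least $b(r)$. The largest term of $p_s(r)$ is at least $p_s(r)/(m_s+1)$, so $p_s$ satisfies (7) for all large $s$.

For small $\tau$ and $D\in\mathcal D$, the set $\varphi(D)$ is a disc, and uniformly in $s$,
$$\frac1{m_s}\log\|p_s\|_D=M_{\varphi(D)}(\mu_{q_s})+O(\tau).$$
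As $\tau\to0$, the disc $\varphi(D)$ is squeezed between discs concentric with $D$ whose radii tend to that of $D$. Hence $M_{\varphi(D)}(\mu)\to M_D(\mu)$. Choosing first $\tau$ small and then $s$ large, we find that $p=p_s$ satisfies both (5) and (7). This proves the claim.

*Proof of (6).* We show that $T_n$ dominates every $Q\in B_n$ coefficient by coefficient. Consider the Newton polygon of $p$, that is, the least concave majorant of $i\mapsto\log c_i$ on $[0,m]$. If an edge lies over $[\alpha_1,\alpha_2]$ and has slope $-\log r$, then
$$c_{\alpha_1}r^{\alpha_1}=c_{\alpha_2}r^{\alpha_2}=\max_ic_ir^i.$$
Only finitely many radii $r$ arise in this way, and they do not depend on $n$.

Given $0\le j\le n$, put $j'=\min(j,km)$ and choose an edge with $k\alpha_1\le j'\le k\alpha_2$. Division with remainder writes $j'$ as a sum of $k-1$ integers from $\{\alpha_1,\alpha_2\}$ and one integer $\gamma\in[\alpha_1,\alpha_2]$. Keep only the corresponding term in the expansion of $p^k$, and only the term of degree $j-j'$ in $(1+z)^l$. By (7), the coefficient $T_{n,j}$ of $z^j$ in $T_n$ satisfies
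$$T_{n,j}\,r^j\ \ge\ e^{3\varepsilon n}\,r^{j-j'}\,c_\gamma r^\gamma\,e^{(k-1)m(b(r)-2\varepsilon)}\ \ge\ c\,e^{n(b(r)+\varepsilon)}.$$
Here $c>0$ is independent of $n$ and $j$, because $r$, $\gamma$, $j-j'$ and $n-(k-1)m$ range over fixed finite sets.

On the other hand, Cauchy's estimate and (4) show that the coefficients of every $Q\in B_n$ satisfy
$$|Q_j|\,r^j\le\|Q\|_{r\mathbb D}\le e^{n(b(r)+o(1))},$$
uniformly in $Q$, $j$ and these finitely many $r$. So for large $n$, all coefficients of $T_n+Q$ are positive. This proves (6), and with it the Proposition and the Theorem. ∎

## 6. The tail condition is necessary

Suppose the tail condition in (A) fails. Then for some $C>0$ we have $\mathbb P(|a_0|>e^t)\ge e^{-Ct^2}$ along a sequence $t\to\infty$. Fix $s>0$, put $n=\lfloor t/(2s)\rfloor$, and choose $K$ with $\mathbb P(|a_0|\le K)\ge\frac12$. With probability at least
$$2^{-n}e^{-Ct^2}=e^{-4Cs^2n^2-O(n)},$$
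we have $|a_n|>e^{2sn}$ and $|a_j|\le K$ for all $j<n$. For large $n$, the leading term then dominates the sum of the others on $|z|\ge e^{-s}$. So $\mu_n$ lies in the closed set $F$ of measures supported in $e^{-s}\mathbb D$.

For $\mu\in F$,
$$I_{\mathbb C}(\mu)=-\iint\log|z-w|\,d\mu(z)\,d\mu(w)+2\max_{|z|=1}\int\log|z-w|\,d\mu(w)\ge s.$$
Indeed, the first term is at least $s$ because the disc has logarithmic capacity $e^{-s}$. The second is nonnegative because the potential has mean zero on the unit circle.

Thus $I_E\ge s/2$ on $F$. An LDP with rate $I_E$ would force $4Cs^2\ge s/2$, which is false for small $s$.
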